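\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Flat flows of touching sets]{Neck growth and selection for the flat mean curvature flow of touching sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flat flows of the mean curvature equation with a bounded forcing term in $\R^n$. Starting from two tangent balls of radius $r$, the flow forms a neck of radius $(3\pi rt)^{1/3}(1+o(1))$. It is unique and equals the maximal level set solution as long as this neck stays open, and for all times if the forcing is constant. A planar example shows that the equality may fail once the neck closes. We also obtain the sharp growth law and a selection principle for a large class of touching $C^2$ sets.
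\end{abstract}

\maketitle

\section{Introduction}

We study sets in $\R^n$, $n\ge2$, whose boundaries move with outer normal velocity
\beq\label{flow}
V=-H+f(t).
\eeq
Here $H$ is the sum of the principal curvatures and $f$ is measurable with $|f|\le C_0$. Two standard ways to solve \eqref{flow} from a singular initial set $E_0$ are the level set method \cite{CGG,ES} and minimizing movements \cite{ATW,LS}. The first produces a continuous function $u$ whose initial value is the signed distance to $E_0$. We call
\[
K_t=K^f_t=\{u(\cdot,t)\le0\}
\]
the \emph{maximal solution}. The second produces \emph{flat flows} $(E_t)_t$, which satisfy $\{u(\cdot,t)<0\}\subset E_t\subset K_t$. (Relations involving $E_t$ are understood up to null sets.) When the zero level of $u$ fattens, these inclusions do not determine $E_t$. One then asks whether the flat flow is unique and which evolution it selects.

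The model case is a union of two tangent balls \cite{BP}. Fusco, Julin and Morini \cite{FJM} for $n=2$, and Julin and Niinikoski \cite{JN} for all $n$, proved that for small $t$ every flat flow contains a ball of radius $ct$ around the contact point. In \cite{FJM} this is read as a sign that the flat flow behaves like the maximal solution. The fattened level set, however, grows at the much faster rate $t^{1/3}$. Gulliver and Koo \cite{GK} proved this, up to multiplicative constants, for strictly convex touching surfaces, and a formal law of the same kind is classical in sintering \cite{KB}. Fattening from singular axisymmetric data is studied further in \cite{MZ}. For $f=0$ and $n\le7$, the scheme is now known to produce Brakke flows even under fattening \cite{DS}, but this does not say which one is chosen.

Our main theorem gives the exact growth rate and identifies the flat flow.

\begin{theorem}\label{thm1}
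Let $E_0=B(-re_1,r)\cup B(re_1,r)\subset\R^n$, let $(E_t)_t$ be any flat flow of \eqref{flow} starting from $E_0$, and set $\varrho(t)=\dist(0,\R^n\setminus K_t)$.
\begin{itemize}
\item[(i)] As $t\to0$ we have $\varrho(t)=(3\pi rt)^{1/3}(1+o(1))$, uniformly for $|f|\le C_0$.
\item[(ii)] Let $t_*\in(0,\infty]$ be the largest time such that $\varrho$ is bounded away from zero on compact subsets of $(0,t_*)$. For $0<t<t_*$ the set $K_t$ is of class $C^2$ and $E_t=K_t$.
\item[(iii)] If $f$ is constant, then $E_t=K_t$ for every $t>0$.
\item[(iv)] For $n=2$ there is a piecewise constant $f$ such that $t_*<\infty$ and every flat flow satisfies $|K_t\setminus E_t|>0$ for all $t>t_*$ close to $t_*$.
\end{itemize}
\end{theorem}

Thus $t_*$ is the time at which the neck closes again, and in the plane the time interval in (ii) is optimal.

The growth law requires neither symmetry nor convexity. Let $E_0$ be the union of disjoint bounded open $C^2$ sets $\Omega_1,\dots,\Omega_N$ with signed distance functions $d_i$, and let $D=\R^n\setminus E_0$. On $D$ we define the width of the gap $w=\min_{i\neq j}(d_i+d_j)$. We assume that the contact set $Z=\{w=0\}$ is not empty, and we put
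\[
T(x)=\frac1\pi\inf\Big\{\int_\Gamma w\,ds:\ \Gamma\subset D\text{ is a curve from $Z$ to }x\Big\}.
\]
For any $x\in\R^n$ we fix a nearest point $\hat x\in D$ and set $w(x)=w(\hat x)$ and $T(x)=T(\hat x)$. Our assumption on the contact is
\beq\label{tame}
T(x)=o(w(x))\qquad\text{as }w(x)\to0.
\eeq
Near a point of $Z$ the two boundaries are graphs of functions $g_-\le g_+$, and $w$ is comparable to $g=g_+-g_-$. Following a segment to the nearest zero of $g$, we see that \eqref{tame} holds if the $\Omega_i$ are convex, or if $g$ is comparable to a power of the distance to its zero set. It also holds for all real analytic boundaries, because by the \L ojasiewicz inequality the gradient lines of $g$ reach $\{g=0\}$ within length $o(1)$.

Finally, let $H_i$ be a bounded uniformly continuous extension to $\R^n$ of the mean curvature of $\Omega_i$, and set
\[
F(t)=\int_0^tf\,ds,\qquad \psi_i(x,t)=d_i(x)+tH_i(x)-F(t),\qquad\psi=\min_i\psi_i .
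\]
To first order, $\{\psi_i(\cdot,t)<0\}$ is the evolution of $\Omega_i$ alone.

\begin{theorem}\label{thm2}
Assume \eqref{tame}. For every $\eta\in(0,1)$ there is $\delta>0$, depending on $f$ only through $C_0$, such that every flat flow satisfies for $0<t<\delta$
\[
\{T<(1-\eta)t\}\cup\{\psi(\cdot,t)<-\eta t\}\subset E_t\subset K_t\subset\{T\le(1+\eta)t\}\cup\{\psi(\cdot,t)\le\eta t\}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Assume \eqref{tame} and let $(E_t)_t$ be any flat flow of \eqref{flow}.
\begin{itemize}
\item[(i)] We have $K^{f-\alpha}_t\subset E_t\subset K^f_t$ for all $\alpha>0$ and all $t>0$. Consequently, for all but countably many $\alpha\in\R$, the flat flow with forcing $f+\alpha$ is unique for all times and equals $K^{f+\alpha}_t$ for almost every $t$.
\item[(ii)] If $Z$ is finite and $w\ge c\dist(\cdot,Z)^2$ in $D$ near $Z$ for some $c>0$, then $E_t=K_t$ for every $t\in(0,\delta)$, where $\delta>0$ depends only on $E_0$ and $C_0$.
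\end{itemize}
\end{theorem}

Part (i) is not a statement of generic non-fattening, since two tangent balls fatten whenever $f\le(n-1)/r$. For two balls, $n\ge3$ and non-constant $f$, we do not know whether the exceptional values in (i) really occur.

We close with an outline of the proofs. In a gap of width $w$ the neck advances like a grim reaper, with speed $\pi/w$. As in \cite{FJM,JN} we use barriers for the discrete flow, but ours are local and are applied at the first step where the claimed inclusion fails. They are rotated grim reapers and rotated Angenent ovals (compare \cite{BLT}). Theorem \ref{thm3} follows by comparing the flat flow with a delayed and deformed copy of the maximal solution. Time shifts, dilations and transversal vector fields are known tools for excluding fattening \cite{BSS,BLM}. Here fattening may occur and the transversality degenerates on $Z$, and the fast growth of the neck makes up for this. For Theorem \ref{thm1} we add a Sturm type argument as in \cite{AAG} and, for (iv), an error estimate of order $o(\sqrt h)$ in the time step $h$.

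\section{Notation and preliminary results}

We write $x=(x_1,x')\in\R\times\R^{n-1}$. The signed distance $\bar d_A$ is negative inside $A$, and $[A]_s=\{\bar d_A<s\}$ for $s\in\R$. For a function $\phi$ we set $H_\phi=\operatorname{div}(\nabla\phi/|\nabla\phi|)$.

Given $0<h\le1$, let $t_k=kh$ and $\bar f_k=h^{-1}\int_{t_k}^{t_{k+1}}f\,dt$. The scheme starting from a set $A$ takes $E^0$ to be the interior of $\bar A$, and $E^{k+1}$ to be any minimizer of
\[
E\mapsto P(E)+\frac1h\int_E\bar d_{E^k}\,dx-\bar f_k|E|.
\]
We always use the open representative, which is the interior of its closure, and we put $E^h_t=E^{\lfloor t/h\rfloor}$. A flat flow is an $L^1$ limit of $E^h_t$, for every $t$, along a sequence $h\to0$. Flat flows exist and are continuous in $L^1$ for $t>0$ \cite[Proposition 2.3]{FJM}.

We use three standard properties of the minimizers, see \cite[Proposition 3.2, Corollary 3.3]{MSS} and \cite[Section 3]{JN}. They hold with a constant $\gamma=\gamma(n,C_0)$.
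\begin{itemize}
\item[(P1)] $|\bar d_{E^k}|\le\gamma\sqrt h$ on $E^{k+1}\Delta E^k$.
\item[(P2)] If $x\in\pa E^{k+1}$, then $E^{k+1}$ and its complement both have measure at least $h^{n/2}/\gamma$ in $B(x,\sqrt h)$.
\item[(P3)] If a ball touches $\pa E^{k+1}$ at $x$ from either side, then $\pa E^{k+1}$ is $C^2$ near $x$ and $\bar d_{E^k}(x)=h(\bar f_k-H_{E^{k+1}}(x))$.
\end{itemize}
Any sequence of open sets with compact boundaries and with these properties will be called a \emph{discrete flow}. The sets $\R^n\setminus\overline{E^k}$ form a discrete flow with forcing $-f$.

If $\rho_k=\dist(x,\R^n\setminus E^k)>2\gamma\sqrt h$, then (P1), and (P3) at the point of $\pa E^{k+1}$ nearest to $x$, give
\beq\label{ball}
\rho_{k+1}\ge\rho_k-h\big(C_0+2(n-1)/\rho_k\big).
\eeq

For bounded measurable $f$ the level set solution $u$ is constructed in \cite{CMNP}. It is shown there to be unique and to be the locally uniform limit of the functions obtained by applying the scheme to all sublevels of $\bar d_{E_0}$. We use this in the following form. If $0<\kappa'<\kappa<\kappa''$ and $G^h_t$ is produced by the scheme starting from $[E_0]_\kappa$, then on bounded time intervals and for small $h$
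\beq\label{level}
\{u(\cdot,t)\le\kappa'\}\subset G^h_t\subset\{u(\cdot,t)<\kappa''\}.
\eeq
By Lemma \ref{comp} below, the choice of minimizers does not matter here, and $E^h_t\subset G^h_t$ if $E^h_t$ starts from $E_0$. In particular $E_t\subset K_t$.

\section{Comparison principles for discrete flows}

\begin{lemma}\label{barrier}
Let $(E^k)$ be a discrete flow, $W\subset\R^n$ compact, $\mu>0$, and $\phi$ Lipschitz on $W\times[t_j,t_l]$. Assume that in $\{|\phi|<\mu\}$ the derivatives $\nabla\phi$, $\nabla^2\phi$ are bounded and uniformly continuous, that $|\nabla\phi|\ge\mu$, and that for every $x$ and almost every $t$
\beq\label{sub}
\pa_t\phi\ge|\nabla\phi|(H_\phi-f)+\mu .
\eeq
Assume that the implication
\beq\label{impl}
\phi(x,t_k)\le0\implies x\in E^k
\eeq
holds in $W$ for $k=j$, and holds within distance $\mu$ of $\pa W$ for $j\le k\le l$. Then it holds in $W$ for $j\le k\le l$, provided $h\le h_0$. The number $h_0$ depends only on $n,\gamma,C_0,\mu$ and on the above bounds and moduli of continuity.
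\end{lemma}

\begin{proof}
Suppose \eqref{impl} fails first at the index $k+1$, and let $x$ minimize $\phi(\cdot,t_{k+1})$ on $W\setminus E^{k+1}$. Then $B(x,\mu)\subset W$, and $-C\sqrt h\le\phi(x,t_{k+1})\le0$ by (P1). A sublevel of $\phi$ touches $\pa E^{k+1}$ from inside at $x$. Hence (P3) gives $\bar d_{E^k}(x)\ge s$, where $s=h(\bar f_k-H_\phi(x,t_{k+1}))$.

If $s\ge0$, put $y=x-s\nabla\phi/|\nabla\phi|$. If $s<0$, let $y$ be a point outside $E^k$ nearest to $x$. In both cases $y\notin E^k$, $|y-x|\le|s|\le Ch$ and
\[
\phi(y,t_{k+1})\le-s|\nabla\phi(x,t_{k+1})|+Ch^2 .
\]
Integrating \eqref{sub} at $y$ over $[t_k,t_{k+1}]$ we find $\phi(y,t_k)\le-\mu h+o(h)<0$. This contradicts \eqref{impl} at the index $k$.
\end{proof}

In our applications $\pa_t\phi$ is uniformly continuous in $x$, so it is enough to check \eqref{sub} on $\{\phi=0\}$ with a positive margin. The proof uses only (P1), (P3) and $|f|\le C_0$, and these are preserved by the rescaling $(x,t)\mapsto(x/b,t/b^2)$ with $b\le1$.

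As a first example, let $A(t)$ be a classical solution with a smooth forcing $\tilde f$, satisfying the interior and exterior ball condition with radius $r_1$. Then
\beq\label{tube}
\phi=\pm\bar d_{A(t)}+\zeta(t),\qquad\zeta'=C(n,r_1)\zeta+|f-\tilde f|,
\eeq
is a barrier for $E^k$, respectively for its complement, as long as $0<\zeta<r_1/2$. In particular the scheme converges to classical solutions.

\begin{lemma}\label{comp}
Let $(E^k)$ and $(G^k)$ be bounded discrete flows with the same step and with forcings $f$ and $g$. If $m_k=\dist(G^k,\R^n\setminus E^k)>2\gamma\sqrt h$, then $m_{k+1}\ge m_k+h(\bar f_k-\bar g_k)$.
\end{lemma}

\begin{proof}
We may assume that $G^{k+1}\ne\emptyset$. By (P1) we have $m_{k+1}>0$. Let it be attained at $x\in\pa E^{k+1}$ and $y\in\pa G^{k+1}$. Then (P3) applies at both points, and $H_{E^{k+1}}(x)\le H_{G^{k+1}}(y)$ by translation. Since $\bar d_{E^k}\le\bar d_{G^k}-m_k$, we obtain
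\[
m_{k+1}-m_k\ge\bar d_{E^k}(x)-\bar d_{G^k}(y)\ge h(\bar f_k-\bar g_k).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm2}}

From now on the constants $c,C$ depend only on $n$, $C_0$ and $E_0$, unless otherwise stated. Given $\eta$, we fix $\theta>0$ small compared to $\eta$. We write $a\ll b$ if $a/b$ becomes as small as we wish when first $\delta$ and then $h$ are taken small.

Since $w$ is $2$-Lipschitz on $D$, we have $T\ge w^2/(4\pi)$, so $w$ is small where $T$ is small. Moreover, \eqref{tame} gives for every fixed $L$
\beq\label{small}
t\le L\min\{T(x),\delta\}\implies t\ll w(x).
\eeq

Let us describe the gap near a point $p\in D$ at which $w=w(p)$ is small. Three disjoint $C^1$ sets have no common boundary point, so only two of the sets, say $\Omega_1$ and $\Omega_2$, meet a ball of fixed radius around $p$. As $d_1+d_2\ge0$ everywhere, the gradient of $d_1+d_2$ at $p$ is $O(\sqrt w)$. We choose \emph{coordinates adapted to $p$}, in which $\nabla d_1(p)=e_1$ and $p=\frac12(d_1(p)-d_2(p))e_1$. Taylor's formula gives
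\beq\label{taylor}
\big|d_1(x)-\tfrac w2-x_1\big|+\big|d_2(x)-\tfrac w2+x_1\big|\le C\big(\sqrt w\,|x-p|+|x-p|^2\big).
\eeq

Suppose $w>0$ and put $\rho=\theta\sqrt w$. In $B(0,3\rho)$ the right side of \eqref{taylor} is at most $C\theta w$. There the sections of $D$ in the direction $e_1$ are intervals which contain $x_1=0$, and on them $|w(x)-w|\le C\theta w$. Joining two points through the plane $x_1=0$, we get
\beq\label{lip}
T(x)\le T(y)+(1+C\theta)\frac w\pi\big(|x-y|+Cw\big)\qquad\text{for }x,y\in D\cap B(0,2\rho).
\eeq
Every curve from $p$ to $Z$ leaves $B(p,\rho)$. Hence there is $q\in D$ with
\beq\label{descent}
|q-p|=\rho,\qquad T(q)\le T(p)-(1-C\theta)\rho w/\pi .
\eeq

We prove the lower bound in a form which tolerates a small initial error. This is needed for Theorem \ref{thm1}(iv).

\begin{proposition}\label{lower}
Assume \eqref{tame}. There is $c_1=c_1(n,C_0)>0$, and for every $\eta\in(0,1)$ there is $\delta>0$, with the following property. Let $\kappa>0$, let $h$ be small depending also on $\kappa$, and let $(E^k)$ be a discrete flow with $[E_0]_{-c_1\sqrt h}\subset E^0$. If $t_k\le\delta$ and $x\notin E^k$, then
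\[
T(x)\ge(1-\eta)(t_k-\kappa)\qquad\text{and}\qquad\psi(x,t_k)\ge-\eta t_k-\kappa .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Thin gaps are filled at once.} The interior ball condition and \eqref{ball} give $\Lambda=\Lambda(E_0,C_0)$ such that
\beq\label{sheet}
|x-\hat x|\le c_1\sqrt h+\Lambda t_k\qquad\text{for }x\notin E^k .
\eeq
We claim that
\beq\label{nucl}
w(x)+\Lambda t_k>c_1\sqrt h\qquad\text{for }x\notin E^k,\ k\ge1 .
\eeq
Otherwise \eqref{taylor} and \eqref{sheet} place $B(x,2\sqrt h)\setminus E^k$ in a slab of width $6c_1\sqrt h$. On the other hand, this set has measure at least $c(n,C_0)h^{n/2}$. Indeed, either it contains $B(x,\sqrt h)$, or (P2) applies at a point of that ball. This is a contradiction if $c_1$ is small.

\textbf{Step 2: The bound for $T$.} Let $M\ge4c_1$ be a large number depending only on $n,C_0,\theta$. We prove that
\beq\label{claim}
T(x)\ge\beta(t_k-\kappa_0)\qquad\text{for }x\notin E^k,\ t_k\le\delta,
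\eeq
first in the case
\begin{itemize}
\item[(A)] $\beta=\frac12(1+2M/c_1)^{-1}$ and $\kappa_0=0$,
\end{itemize}
and then in the case
\begin{itemize}
\item[(B)] $\beta=1-\eta$ and $\kappa_0=\kappa$.
\end{itemize}
Let $k\ge1$ be the first index at which \eqref{claim} fails, say at the point $z\notin E^k$. Put $p=\hat z$ and $w=w(p)$. Since $T(p)<\delta$, the width $w$ is small. We first show that
\beq\label{sizes}
t_k\ll w,\qquad w\ge c_1\sqrt h/2,\qquad\beta(w+M\sqrt h)\le(1-\eta/2)w .
\eeq
In case (A), (P1) gives $y\notin E^{k-1}$ with $|y-z|\le\gamma\sqrt h$. By \eqref{claim} at $k-1$, together with \eqref{small}, \eqref{taylor} and \eqref{sheet},
\[
t_{k-1}\ll w(y)\le2w+C(h+t_k^2).
\]
Thus $t_k\le o(1)w+2h$, and \eqref{sizes} follows from \eqref{nucl}. In case (B), the result of case (A) and \eqref{small} give $\kappa<t_k\ll w$. This implies \eqref{sizes} for small $h$.

Use coordinates adapted to $p$ and set
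\[
b=\tfrac12(1+C_1\theta)(w+M\sqrt h),\qquad v=(1-\theta)\frac\pi{2b}.
\]
By \eqref{sizes} we have $b\ll\rho$ and $h\ll\rho w$. If $C_1$ is a large constant, then \eqref{taylor} and \eqref{sheet} give
\beq\label{slab}
B(0,3\rho)\setminus E^l\subset\{|x_1|<(1-\theta)b\}\qquad\text{for }l\le k .
\eeq
Let $j$ be the largest integer with $(1-\theta)v(t_k-t_j)\ge\rho$. Then
\[
\beta(t_k-t_j)\le(1+C\theta)(1-\eta/2)\rho w/\pi .
\]
Take $q$ as in \eqref{descent}. For $y\in B(q,\theta\rho)$ we have $|\hat y-q|\le2\theta\rho$, so by \eqref{lip}
\[
0\le T(y)\le T(p)-(1-C\theta)\rho w/\pi<\beta(t_j-\kappa_0).
\]
Hence $0<j<k$, and $B(q,\theta\rho)\subset E^j$ by the choice of $k$.

On $W=\{|x_1|\le b,\ |x'-q'|\le\frac32\rho\}$ and for $t_j\le t\le t_k$ consider
\[
\phi(x,t)=|x'-q'|+\frac1v\log\cos(vx_1)-\frac{\theta\rho}2-(1-\theta)v(t-t_j).
\]
We have $|\nabla\phi|=1/\cos(vx_1)\le C/\theta$. Where $|\phi|<b$ we have $|x'-q'|\ge\theta\rho/4$, and therefore
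\[
|\nabla\phi|(H_\phi-f)\le-v+\frac{n-2}{|x'-q'|}+\frac{C}\theta\le\pa_t\phi-\frac{\theta v}2 .
\]
The set $\{\phi(\cdot,t_j)\le0\}$ lies in $B(q,\theta\rho)\subset E^j$. Near $\pa W$ the implication \eqref{impl} holds by \eqref{slab}, and because $\phi>0$ for $|x'-q'|\ge\frac54\rho$.

After we rescale space and $\phi$ by $b$, and time by $b^2$, all the constants in Lemma \ref{barrier} depend only on $n,C_0,\theta$. The time step becomes $h/b^2\le4/M^2$. We fix $M$ so large that the lemma applies. Now $z\in W$ and $\phi(z,t_k)\le|z-p|-\theta\rho/2<0$. Thus $z\in E^k$, a contradiction.

\textbf{Step 3: The bound for $\psi$.} Suppose that $z\notin E^k$ and $\psi_i(z,t_k)<-\eta t_k-\kappa$. By \eqref{sheet} we have $|d_i(z)|\le C\delta$. On $W=\bar B(z,\theta)$ and for $0\le t\le t_k$ take
\[
\phi(x,t)=d_i(x)+tH_i(z)-F(t)+\eta t/2+\kappa+\theta|x-z|^2 .
\]
For small $\theta$ and $\delta$, the quantity $|\nabla\phi|$ is close to $1$ and $H_\phi$ is close to $H_i(z)$. Hence \eqref{sub} holds. The implication \eqref{impl} is clear at time zero. If $|x-z|\ge\theta/2$ and $\phi\le0$, then $d_i(x)\le C\delta-\theta^3/4$, so \eqref{impl} holds there by \eqref{sheet}. Lemma \ref{barrier} gives $z\in E^k$, again a contradiction.
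\end{proof}

\begin{proposition}\label{upper}
Assume \eqref{tame}. For every $\eta\in(0,1)$ there is $\delta>0$ with the following property. Let $0<\kappa\le\delta$, let $h$ be small depending also on $\kappa$, and let $(G^k)$ be produced by the scheme starting from $[E_0]_\kappa$. If $t_k\le\delta$ and $z\in\overline{G^k}$, then
\[
T(z)\le(1+\eta)t_k+\kappa\qquad\text{or}\qquad\psi(z,t_k)\le\eta t_k+2\kappa .
\]
\end{proposition}

\begin{proof}
Let $k\ge1$ be the first index at which both inequalities fail at some $z\in\overline{G^k}$. Put $p=\hat z$ and $w=w(p)$, and label the sets so that $d_1(z)=\min_id_i(z)$. Since $\psi(z,t_k)>0$, we have $|z-p|\le Ct_k$. By \eqref{small}, $t_k+\kappa\ll w$. In particular $w\ge\kappa$, so for fixed $\kappa$ the barriers below satisfy uniform bounds.

\textbf{Step 1: The middle of the gap is still empty.} Let $w_0$ be small depending on $\theta$. If $w>w_0$, set $R=w_0/10$ and $s=R^2$. If $w\le w_0$, set $R=\theta\rho$ and $s=w/3$. We claim that $|d_1(z)|\le2s$ and that
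\beq\label{middle}
\bar B(z,R)\cap\{s\le d_1\le2s\}\cap\overline{G^l}=\emptyset\qquad\text{for }l\le k .
\eeq
If $w>w_0$, this follows from \eqref{ball} for the complement. Indeed, that estimate gives $\overline{G^l}\subset[E_0]_s$ for small $\delta$, and then $d_i>w_0/2$ on $\bar B(z,R)$ for $i\neq1$.

Let $w\le w_0$. The bound on $d_1(z)$ is clear. In coordinates adapted to $p$ put
\[
b=\tfrac12(1-C_1\theta)w,\qquad v=(1+\theta)\frac\pi{2b},\qquad\sigma=\Big(1-\frac\eta3\Big)\frac{\rho w}\pi,
\]
and $W=\{|x_1|\le b,\ |x'|\le\rho\}$. For a large constant $C_1$ we have $\dist(W,E_0)\ge\theta w$. By \eqref{lip}, $T>(1+\eta)(t_k-\sigma)+\kappa$ on $W$. Let $j$ be the largest index with $t_j\le\max\{t_k-\sigma,0\}$. Then $W\cap\overline{G^l}=\emptyset$ for $l\le j$: this is clear for $l=0$, and otherwise it follows from the choice of $k$.

For $t_j\le t\le t_k$ define $\phi=P-Q+\lambda$, where
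\[
P=m(t)\cosh(v|x'|),\qquad Q=\cos(vx_1),\qquad\lambda=(C_0+2)v(t-t_j),
\]
\[
m(t)=\exp\big(-(1-\theta)v\rho+(1+\theta)v^2(t-t_j)\big).
\]
Since $(1+\theta)v(\sigma+h)\le(1-4\theta)\rho$, we have $m\le e^{-3\theta v\rho}$ and $\lambda\le C\rho$. As $v\rho\ge\theta/\sqrt w$, both $vm$ and $\lambda$ are as small as we wish if $w_0$ is small. On $\{\phi=0\}$ we then have
\[
|\nabla\phi|^2=v^2(1-Q^2+P^2-m^2)\in[v^2/2,v^2].
\]
Writing $y=|x'|$ and using $\phi_{11}=v^2(P+\lambda)$, $\phi_{yy}=v^2P$ and $|\phi_y|\le vP$, we find there
\begin{align*}
|\nabla\phi|H_\phi&=\frac{\phi_{11}\phi_y^2+\phi_{yy}\phi_1^2}{|\nabla\phi|^2}+(n-2)\frac{\phi_y}y\\
&\le(1+2\lambda)v^2P+(n-2)v^2m\frac{\sinh(vy)}{vy}\le(1+\theta)v^2P+C(\theta)v^2m .
\end{align*}
Since $\pa_t\phi=(1+\theta)v^2P+(C_0+2)v$, it follows that $\pa_t\phi\ge|\nabla\phi|(H_\phi+f)+v$.

Near $\pa W$ we have $\phi>0$, because $Q<0$ at $|x_1|=b$ and $P\ge e^{\theta v\rho}/2>1$ at $|x'|=\rho$. So Lemma \ref{barrier} applies to the complement of $G^l$. On the set $\{|x_1|\le w/4,\ |x'|\le2\theta\rho\}$ we have $Q\ge1/2$ and $P\le e^{-\theta v\rho}$, hence $\phi<0$. This set is therefore disjoint from $\overline{G^l}$ for all $l\le k$, and \eqref{middle} follows from \eqref{taylor}.

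\textbf{Step 2: The position of the boundary.} In both cases $R+s/R$ is small with $w_0$, and $t_k\ll\min\{s,R^2,R^4/s\}$. On $W=\bar B(z,R)\cap\{d_1\le2s\}$ and for $0\le t\le t_k$ let
\[
\phi=-d_1(x)-tH_1(z)+F(t)+\frac{\eta t}2+2\kappa+\chi,\qquad\chi=\frac{48s}{R^4}\big(|x-z|^2+(2n+4)t\big)^2 .
\]
The function $\chi$ is convex in $x$, and it satisfies $|\nabla\chi|\le Cs/R$ and $\Delta\chi\le\pa_t\chi$. Hence
\[
|\nabla\phi|(H_\phi+f)\le-H_1(z)+f+\Delta\chi+\eta/4\le\pa_t\phi-\eta/4 .
\]
On $W$ we have $d_i>\kappa$ for $i\ne1$, so $\{\phi(\cdot,0)\le0\}$ does not meet $\overline{G^0}$. For $|x-z|\ge R/2$ we have $\phi>0$, and the rest of a neighborhood of $\pa W$ is covered by \eqref{middle}. Lemma \ref{barrier} for the complement gives $\phi(z,t_k)>0$. This means that
\[
\psi_1(z,t_k)<\eta t_k/2+2\kappa+Cst_k^2/R^4\le\eta t_k+2\kappa,
\]
contrary to the choice of $z$.
\end{proof}

Theorem \ref{thm2} follows from Propositions \ref{lower} and \ref{upper} and from \eqref{level}, by letting $h\to0$ and then $\kappa\to0$.\qed

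\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of (i)]
By Lemma \ref{comp} and \eqref{level}, $K^{f+\alpha}_t$ increases with $\alpha$, so we may assume $0<\alpha\le1$. Fix $\eta$ small compared to $\alpha$, and let $0<s<\delta/2$ and $\kappa=\eta s$. Let $(E^k)$ start from $E_0$ with forcing $f$, and let $(G^k)$ start from $[E_0]_\kappa$ with forcing $f-\alpha$. Put $j=\lfloor s/h\rfloor$ and $l=\lfloor(1+8\eta)s/h\rfloor$. We claim that for small $\delta$ and $h$
\beq\label{ahead}
\dist(G^j,\R^n\setminus E^l)\ge\alpha s/2 .
\eeq

Suppose that $y\in G^j$, $x\notin E^l$ and $|x-y|<\alpha s/2$. Proposition \ref{lower} gives $T(x)\ge(1+4\eta)s$ and
\[
\psi(y,t_j)+\alpha t_j\ge\psi(x,t_l)+\alpha s/2-C\eta s-o(s)\ge\alpha s/4 .
\]
The left side is the function $\psi$ for the forcing $f-\alpha$. Thus Proposition \ref{upper} yields $T(y)\le(1+2\eta)s$. Moreover $|\hat x-\hat y|\le Cs$ by \eqref{sheet}. It follows that $w=w(x)$ is small, and $s\ll w$ by \eqref{small}. At $p=\hat x$, the estimate \eqref{lip} gives $T(x)\le T(y)+Cw^2$, while \eqref{descent} gives $T(x)\ge c\theta w^{3/2}$. Hence $T(y)\ge(1-o(1))T(x)$. This contradiction proves \eqref{ahead}.

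By Lemma \ref{comp} and induction, for every $k\ge0$,
\[
\dist(G^{j+k},\R^n\setminus E^{l+k})\ge\frac{\alpha s}2+\int_{t_l}^{t_{l+k}}f-\int_{t_j}^{t_{j+k}}f\ge\frac{\alpha s}2-2C_0(t_l-t_j)\ge\frac{\alpha s}4 .
\]
With \eqref{level} this gives $K^{f-\alpha}_t\subset E_{t+8\eta s}$ for $t>s$. Letting $s\to0$, we obtain $K^{f-\alpha}_t\subset E_t$.

The function $\alpha\mapsto\int_0^\infty e^{-t}|K^{f+\alpha}_t|\,dt$ is finite and nondecreasing on $\R$, hence continuous outside a countable set. At a point of continuity, the inclusions just proved show that every flat flow with forcing $f+\alpha$ equals $K^{f+\alpha}_t$ for almost every $t$. Since flat flows are continuous in $L^1$, any two of them then agree for all $t$.
\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{Step 1: A deformation of $E_0$ into itself.} Put $\omega=\min\{\dist(\cdot,Z),1\}$. Near a contact point, taken as the origin, we have $E_0=\{x_1>g_+\}\cup\{x_1<g_-\}$. Here $g_\pm=Q_\pm+o(|x'|^2)$ with quadratic forms $Q_\pm$, and $Q_+-Q_-$ is positive definite. The field
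\[
X(x)=x+\tfrac12(Q_++Q_-)(x')\,e_1
\]
satisfies $X\cdot\nu=\frac12(Q_+-Q_-)(x')+o(|x'|^2)$ on both graphs, where $\nu$ is the outer normal. By a partition of unity we obtain $X\in C^\infty_c(\R^n;\R^n)$ which has this form near each contact point and satisfies
\[
|X|+|\nabla X-I|\le C\omega\quad\text{in }\R^n,\qquad X\cdot\nu\ge c\,\omega^2\quad\text{on every }\pa\Omega_i .
\]
Let $\Phi=\mathrm{id}-\eps X$ with small $\eps>0$. Near $\pa\Omega_i$ we have $X\cdot\nabla d_i\ge c\omega^2-C|d_i|$, so Taylor's formula gives $d_i\circ\Phi\le-c\eps\omega^2$ on $\bar\Omega_i$. Hence there is a smooth $\varphi$, independent of $\eps$, with $c\omega^2\le\varphi\le C\omega^2$, $|\nabla\varphi|\le C\omega$ and $|\nabla^2\varphi|\le C$, such that
\[
\Theta(x,y):=|x-\Phi(y)|-\eps\varphi(y)\ge0\qquad\text{on }D\times\bar E_0 .
\]

\textbf{Step 2: Two flows with different steps.} Let $0<s\le\delta\eps^3$ and $j=\lfloor s/h\rfloor$. Let $(E^k)$ start from $E_0$ with step $h$. Let $(G^k)$ start from $[E_0]_s$ with step $h'=h/(1-\eps)^2$, and denote the corresponding averages of $f$ by $\bar f'_k$. Define
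\[
m_k=\min\{\Theta(x,y):x\notin E^{j+k},\ y\in\overline{G^k}\}.
\]
By \eqref{sheet}, $m_0\ge-Cs$. We show by induction that, for $t_{k+1}\le\delta$ and small $h$,
\beq\label{incr}
m_{k+1}-m_k\ge h\bar f_{j+k}-h'\bar f'_k-C_2\eps h,
\eeq
where $C_2$ and $\delta$ depend only on $E_0$ and $C_0$.

Summing \eqref{incr} over the previous steps and using (P1), we find
\[
m_{k+1}\ge-(C+C_2)(s+\eps t_k)\ge-2(C+C_2)\delta^{1/3}\eps\tau^{2/3},\qquad\tau=s+t_k .
\]
Let $x\notin E^{j+k+1}$ and $y\in\overline{G^{k+1}}$. Since $T\le C\omega^3$ near $Z$, Proposition \ref{lower} gives $\omega(x)\ge c_2\tau^{1/3}$. If $\omega(y)\le c_2\tau^{1/3}/4$, then $|x-\Phi(y)|\ge c_2\tau^{1/3}/2$. Otherwise $|x-\Phi(y)|\ge m_{k+1}+\eps\varphi(y)\ge\eps\varphi(y)/2$, provided $\delta$ is small depending on $C_2$. In both cases
\beq\label{apart}
d:=|x-\Phi(y)|\ge c\,\eps\,\bar\omega^2,\qquad\bar\omega:=\omega(y)+\tau^{1/3},
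\eeq
with $c$ independent of $C_2$.

\textbf{Step 3: Proof of \eqref{incr}.} Let $(x,y)$ attain $m_{k+1}$. By \eqref{apart}, $\Theta$ is smooth within distance $C\sqrt h$ of $(x,y)$ if $h$ is small. There
\[
|\nabla_x\Theta|=1,\qquad-\nabla_y\Theta=(1-\eps)\nabla_x\Theta+O(\eps\bar\omega).
\]
Put $p=\nabla_x\Theta(x,y)$ and $q=-\nabla_y\Theta(x,y)$. The points $x$ and $y$ lie on $\pa E^{j+k+1}$ and $\pa G^{k+1}$, and (P3) applies at both. The outer normals are $p$ and $q/|q|$. Denote the mean curvatures by $H_E$ and $H_G$, and put $a=\bar d_{E^{j+k}}(x)$ and $b=\bar d_{G^k}(y)$. By (P1), $|a|+|b|\le C\sqrt h$.

If $b>0$, move $y$ to a nearest point of $\overline{G^k}$. If $b\le0$, move it a length $|b|$ along the line of steepest descent of $\Theta$; it stays in $\overline{G^k}$. Move $x$ in the same way with respect to $\R^n\setminus E^{j+k}$. The new pair is admissible for $m_k$, so $m_k\le m_{k+1}-a+\lambda b$ for some $\lambda=1-\eps+O(\eps\bar\omega)$. By (P3),
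\beq\label{first}
m_{k+1}-m_k\ge h\bar f_{j+k}-\lambda h'\bar f'_k-(hH_E-\lambda h'H_G).
\eeq

Define $\sigma>0$ by $\sigma^2=|q|h/(\lambda h')$, so that $\sigma=1-\eps+O(\eps\bar\omega)$. Let $U$ be a rotation taking $q/|q|$ to $p$ with $|U-I|\le C\eps\bar\omega$. For a unit vector $\xi\perp q$, move $y$ and $x$ along geodesics of the two boundaries with velocities $\xi$ and $\sigma U\xi$. The second derivative of $\Theta$ along this path is nonnegative. Summing over an orthonormal basis of $q^\perp$ and using \eqref{apart}, we get
\[
\sigma^2H_E-|q|H_G\le C\frac{|\sigma U-\nabla\Phi(y)|^2}d+C\eps\le C\frac{\eps^2\bar\omega^2}d+C\eps\le C\eps .
\]
Thus $hH_E-\lambda h'H_G\le C\eps h$. Now \eqref{first} gives \eqref{incr}, with a constant that does not depend on $C_2$ and that we take as $C_2$.

\textbf{Step 4: Conclusion.} By \eqref{apart} we have $\Phi(\overline{G^k})\subset E^{j+k}$ for $0<t_k\le\delta$. With \eqref{level} this gives, for $0<t<\delta$ and small $h$,
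\beq\label{deform}
\Phi(K_t)\subset E^h_{s+(1-\eps)^2t}.
\eeq
Let $h\to0$, then $s\to0$ and then $\eps\to0$. By the continuity in $L^1$ we obtain $|K_t|\le|E_t|$. Since $E_t\subset K_t$, the two sets coincide.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For two balls we have $w(x)=(1+o(1))|x|^2/r$ as $x\to0$ in $D$. Hence $T(x)=(1+o(1))|x|^3/(3\pi r)$ there. Also $|\hat x|\le(1+o(1))|x|$ as $x\to0$ in $\R^n$. Thus (i) follows from Theorem \ref{thm2}. For the remaining parts we rescale so that $r=1$.

\begin{proof}[Proof of (ii) and (iii)]
\textbf{Step 1: Smooth approximations.} We fill in the edge of $[E_0]_{1/j}$ to obtain a smooth set $A_j\subset[E_0]_{2/j}$ with the symmetries of $E_0$. Its profile curve starts at the neck $x_1=0$ with a concave circular arc of very small radius. On a much shorter arc its curvature then increases to $(1+1/j)^{-1}$, following a rescaled smooth step function with positive derivative inside this arc. It ends with the large circle.

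If $f$ is constant, we discard the at most one $j$ for which $V=f-H$ vanishes on the spheres. The remaining principal curvatures have derivatives bounded independently of the length of the short arc. Therefore $V$ changes sign at most once on that arc, and along the whole profile it has the sign sequence $(-,+,-)$ or $(+)$. For any $f$, the component $\nu_1$ of the normal has the sign sequence $(-,+,-,+)$.

Take smooth $f_j$ with $|f_j|\le C_0$ and $\int_0^\infty|f_j-f|\,dt\le1/(4j)$, and take $f_j=f$ if $f$ is constant. Let $A_j(t)$ be the classical embedded solution with forcing $f_j$. As long as it exists, \eqref{tube}, Lemma \ref{comp} and \eqref{level} give
\beq\label{approx}
K_t\subset A_j(t)\subset\{u(\cdot,t)<4/j\}.
\eeq
The components of $\nu$ solve
\beq\label{jacobi}
(\pa_t-\Delta)v=|\mathrm{II}|^2v
\eeq
on $\pa A_j(t)$, where $\mathrm{II}$ is the second fundamental form. So does $V$ when $f$ is constant. By the maximum principle $\nu_2>0$ where $x_2>0$. Hence $A_j(t)=\{|x'|<g_j(x_1,t)\}$, and we put $\ell_j(t)=g_j(0,t)$.

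Let $v$ be a rotationally symmetric solution of \eqref{jacobi}. By the maximum principle, every point with $v\ne0$ is joined to the initial time by a path, running through earlier times, on which $v$ keeps its sign. In the rectangle of profile parameter and time, paths of opposite signs cannot cross. So the sign sequence of $v$ at any time is a subsequence of the initial one. With the symmetry in $x_1$ this has two consequences.
\begin{itemize}
\item[(a)] For $x_1>0$ the function $g_j(\cdot,t)$ is first nondecreasing and then nonincreasing. In particular $\nu_1\ge0$ where $x_1>0$ and $|x'|<\ell_j(t)$.
\item[(b)] If $f$ is constant and $\ell_j'(t)<0$, then $V\le0$ everywhere at time $t$, and hence at all later times.
\end{itemize}

\textbf{Step 2: Regularity while the neck is open.} We use Korevaar's method \cite{Ko}. Suppose that $\ell_j\ge a>0$ and $A_j(t)\subset B(0,R)$ for $t\in[\tau-\sigma,\tau]$. In this step the constants depend on $n,C_0,a,R,\sigma$. Put $a'=a/(6\sqrt{R+1})$ and
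\[
\zeta_1=x_1+1-(R+1)\Big(\frac{|x'|^2}{a^2}+\frac{\tau-t}\sigma\Big),\qquad\zeta_2=x_2-a'-R\,\frac{\tau-t}\sigma .
\]
For $i=1,2$ consider the part of the moving surface where $x_i\ge0$ and $\zeta_i\ge0$. It meets neither $\{x_i=0\}$ nor $\{t=\tau-\sigma\}$. On it $\nu_i\ge0$ and $|(\pa_t-\Delta)\zeta_i|\le C$, and the tangential gradient satisfies $|\nabla\zeta_i|^2\ge1-\nu_i^2$. For $i=1$ these facts use (a) and $\nu\cdot(0,x')\ge0$.

Choose $L$ large, and then $\beta>0$ so small that $\chi=\beta(e^{L\zeta_i}-1)\le1/2$. At a negative minimum of $\nu_i-\chi$ we would have $\nu_i<1/2$, and so
\[
(\pa_t-\Delta)\chi\le\beta Le^{L\zeta_i}(C-3L/4)<0\le(\pa_t-\Delta)\nu_i ,
\]
which is impossible. Hence $\nu_i\ge\chi$. At time $\tau$ we thus have $|\nu_1|\ge c$ where $|x'|\le3a'$, and $|\pa_1g_j|\le C$ where $g_j\ge2a'$. Since $g_j(0,\tau)\ge a$, the two caps $\{|x'|\le3a'\}$ stay a definite distance apart.

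So at such times the sets $A_j(t)$ are uniformly Lipschitz domains. Their local graphs solve a uniformly parabolic equation. We apply the interior H\"older gradient estimate, and then the $W^{2,1}_p$ estimates to the equation and to its spatial derivatives \cite{LSU}. This gives uniform $C^{2,\alpha}$ bounds in space, which depend on $f_j$ only through $C_0$.

By \eqref{approx} we have $\ell_j\ge\varrho$. Therefore $A_j(t)$ exists on $[0,t_*)$, and its closure converges in $C^2$ to $K_t$, locally uniformly in $(0,t_*)$. For constant $f$ the convergence is smooth. We write $\ell=\lim\ell_j$.

\textbf{Step 3: Proof of (ii).} Fix a small $\tau>0$. Since $K_t$ varies continuously, \eqref{deform} shows that for $t=\tau$
\beq\label{inner}
[K_t]_{-\zeta}\subset E^h_t\qquad\text{for every $\zeta>0$ and all small $h$ depending on $\zeta$.}
\eeq
On compact subintervals of $(0,t_*)$ the sets $A_j(t)$ satisfy a ball condition independent of $j$. We apply the barrier \eqref{tube} with $A=A_j$ and large $j$, and obtain \eqref{inner} for all $t\in[\tau,t_*)$. This proves (ii).

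\textbf{Step 4: Proof of (iii).} Let $f$ be constant. We may assume that $t_*<\infty$. Then $\ell$ is not bounded away from zero near $t_*$. Otherwise Step 2 would bound $\varrho$ from below up to $t_*$, and \eqref{ball} with \eqref{level} would do so beyond $t_*$. Hence $\ell(\tau')<\ell(\tau)$ for some $0<\tau<\tau'<t_*$. By (b), the velocity of $K_t$ is nonpositive on $[\tau',t_*)$, and it is not identically zero. By the strong maximum principle, $V<0$ everywhere on $\pa K_{\tau''}$ for some $\tau''<t_*$.

For small $s>0$ the set $K_{\tau''+s}$ then lies in the interior of $K_{\tau''}$. Let $G^h$ be as in \eqref{level}, with small $\kappa$. By \eqref{inner}, the distance of $G^h_{\tau''+s}$ from the complement of $E^h_{\tau''}$ is bounded away from zero as $h\to0$. Lemma \ref{comp} gives $K_t\subset E_{t-s}$ for all $t>\tau''+s$. Letting $s\to0$ we conclude that $K_t=E_t$.
\end{proof}

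\begin{proof}[Proof of (iv)]
We first let the neck grow, and then erode it until its two sides just touch. At that moment the flat flow breaks the neck, while the maximal solution keeps it.

\textbf{Step 1: An error estimate for $f\equiv2$.} We write $V_s$ and $V_t$ for the arclength derivative and the normal time derivative. On $\pa A_j$ the velocity $V=2-H$ is at least $1$, and it is nonincreasing from the neck to the tip on the $x_1$-axis. Both properties are preserved. The first follows from \eqref{jacobi}. For the second, note that
\[
(V_s)_t=(V_s)_{ss}+(H^2-3HV)V_s
\]
and that $V_s=0$ at the neck and at the tip by symmetry. Hence $K_t$ is smooth for $t>0$ and $1\le V\le\ell'(t)$.

For two equal balls $X(x)=x$ near the origin. So \eqref{deform} gives $(1-\eps)\ell(t)\le\ell((1-\eps)^2t)$ for small $t$, and thus $2t\ell'\le\ell$. By Theorem \ref{thm2}, $\ell\le Ct^{1/3}$. Therefore $V+|H|\le Ct^{-2/3}$. The interior derivative estimates at length scale $t^{2/3}$ give $|V_s|\le Ct^{-4/3}$ and $|V_{tt}|\le Ct^{-10/3}$. Since $V>0$, Taylor's formula with the time increments $\pm c\sqrt V\,t^{5/3}$ yields $|V_t|\le C\sqrt V\,t^{-5/3}$.

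Let $\vartheta(x)=\inf\{t:x\in K_t\}$ and regard $V=1/|\nabla\vartheta|$ as a function of $x$. Then $\vartheta$ is $1$-Lipschitz. Where $\vartheta$ is positive and small,
\[
|\nabla V|\le|V_s|+|V_t|/V\le C\vartheta^{-5/3}.
\]
Put $s_k=\max_{\overline{E^k}}\vartheta$, so that $s_0=0$. Suppose that $s_{k+1}\ge h^{5/9}$, and let this maximum be attained at $x$. By (P3), $\bar d_{E^k}(x)\le hV(x)$. Since $hs_{k+1}^{-5/3}\le h^{2/27}$, on $\bar B(x,hV(x))$ we have $\vartheta\ge s_{k+1}/2$ and $V\ge(1-Chs_{k+1}^{-5/3})V(x)$. This ball meets $\overline{E^k}$, so
\[
s_{k+1}-s_k\le h+Ch^2s_{k+1}^{-5/3}.
\]
We use this at the steps where $s_{k+1}\ge t_{k+1}+h^{5/9}$. On a fixed short time interval we obtain
\beq\label{rate}
s_k-t_k\le h^{5/9}+Ch\int_{h^{5/9}}^\infty t^{-5/3}\,dt\le Ch^{5/9}.
\eeq

\textbf{Step 2: Closing the neck.} Fix a small $\tau_1>0$ with $\ell(\tau_1)<1/20$. Let $r_1\le1$ be a radius for the ball condition of $K_{\tau_1}$, and put $M=2/r_1$. We continue the flow with $f=-M$. Then $H_t=H_{ss}+H^2(H+M)$, and $-M\le H\le1$ at time $\tau_1$. Hence $-M\le H\le2$, and the curve stays smoothly immersed, up to time $\tau_1+1/(8M)$.

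The exterior disk of radius $r_1$ at the neck expands with speed at least $M/2$, so it would reach the origin before time $\tau_1+1/(10M)$. Thus the curve first touches itself at some time $\tau_2<\tau_1+1/(8M)$. We define
\[
f=2\ \text{ on }[0,\tau_1),\qquad f=-M\ \text{ on }[\tau_1,\tau_2),\qquad f=1\ \text{ on }[\tau_2,\infty).
\]
Up to and including time $\tau_2$, the upper half of the curve is the graph of a function $g\ge0$ with property (a). Hence $g(0,\tau_2)=0$. By \eqref{tube} and \eqref{level} we have $K_t=\{|x_2|\le g(x_1,t)\}$ for $t<\tau_2$. The same holds at $\tau_2$ by the continuity of $u$ and \eqref{ball}. So $t_*=\tau_2$.

The upper half is an embedded arc whose outer normals point into the upper half plane. Therefore $K_t$ satisfies a uniform exterior ball condition on $[\tau_1,\tau_2]$. In particular the complement of $K_{\tau_2}$ contains two disks $B_\pm$ which are tangent at the origin.

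Let $a_k=\max_{\overline{E^k}}\dist(\cdot,K_{t_k})$. The estimate \eqref{rate} only used $\bar f_k\le2$, so $a_k\le Ch^{5/9}$ for $k=\lceil\tau_1/h\rceil$. Let $[t_k,t_{k+1}]\subset[\tau_1,\tau_2]$ and suppose that $a_k$ is small. By (P1), $a_{k+1}$ is small too. If it is positive, let it be attained at $x$, with nearest point $y\in K_{t_{k+1}}$. Comparing with the parallel curve through $x$ and using (P3), we get
\[
\bar d_{E^k}(x)\le h(V(y)+Ca_{k+1}).
\]
Let $d(\cdot,t)$ be the signed distance to the arc of the curve near $y$. It is smooth, and $d(\cdot,t)\le\dist(\cdot,K_t)$ near $x$. As in Lemma \ref{barrier} we find $z\in\overline{E^k}$ with $|z-x|\le Ch$ and $d(z,t_{k+1})\ge a_{k+1}-h(V(y)+Ca_{k+1})$. Since $\pa_td(z,\cdot)=-V(y)+O(h)$, it follows that
\[
a_k\ge d(z,t_k)\ge(1-Ch)a_{k+1}-Ch^2 .
\]
By induction, $a_k\le Ch^{5/9}$ for $k=\lfloor\tau_2/h\rfloor$.

\textbf{Step 3: The two flows separate.} For this $k$ and small $h$, the complement of $\overline{E^k}$ contains $[B_+\cup B_-]_{-c_1\sqrt h}$, because $h^{5/9}=o(\sqrt h)$. We apply Proposition \ref{lower} to the complements and to the two disks. For every flat flow and all small $t-\tau_2>0$ it gives
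\[
\big|E_t\cap B\big(0,c(t-\tau_2)^{1/3}\big)\big|=0 .
\]

Now let $G^h$ start from $[E_0]_\kappa$. By \eqref{ball} it contains the disks $B(\pm e_1,1/2)$ up to a time later than $\tau_2$ which does not depend on $\kappa$. By \eqref{level}, at times close to $\tau_2$ it contains a fixed neighborhood of the segment $[-e_1,e_1]\subset K_{\tau_2}$. As $f=1$ after $\tau_2$, Lemma \ref{barrier} applies on $[-1,1]\times[-\frac14,\frac14]$ to
\[
\phi=|x_2|-\zeta-(t-\tau_2)/2
\]
with a small $\zeta>0$. Letting $h\to0$ and $\kappa\to0$, we see that $K_t$ contains $\{|x_1|\le1,\ |x_2|\le(t-\tau_2)/2\}$ for small $t-\tau_2>0$. Hence $|K_t\setminus E_t|>0$.
\end{proof}

\end{document}
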